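\documentclass[12pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\bH}{\mathbb{H}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\Amp}{\operatorname{Amp}}
\newcommand{\Bir}{\operatorname{Bir}}
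\newcommand{\Def}{\operatorname{Def}}
\newcommand{\Exc}{\operatorname{Exc}}
\newcommand{\MW}{\operatorname{MW}}
\newcommand{\NS}{\operatorname{NS}}
\newcommand{\SO}{\operatorname{SO}}
\newcommand{\TS}{\operatorname{TS}}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\ev}{\mathrm{ev}}

\begin{document}

\title{Nonprojective minimal models of hyperk\"ahler manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine when a projective hyperk\"ahler manifold with $b_2\geq 5$ has finitely many smooth complete birational models with trivial canonical bundle, projective or not. The projective models are always finite in number. We show that the complete ones need not be, already for Hilbert schemes of $n\geq 2$ points on K3 surfaces. We then prove that there is only one source of this failure: every complete model outside a finite list carries a Lagrangian fibration, and is obtained from a member of the list by regluing over a Zariski cover of the base. The number of models is infinite exactly when a Zariski Tate--Shafarevich group is infinite.

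There are two main tools: a nonvanishing theorem for products of coisotropic classes, and an analysis of the cusps of the movable cone. This settles, for compact hyperk\"ahler manifolds, the global form of a finiteness question raised by Kaplan--Schedler \cite{KS25} for nonprojective crepant resolutions.
\end{abstract}

\section{Introduction}

\subsection{Minimal models without projectivity}

\underline{Background}: We work over $\bC$, and a \emph{variety} is an integral separated scheme of finite type. Let $X$ be a projective \emph{hyperk\"ahler manifold} of dimension $2n\geq 4$, that is, a simply connected smooth projective variety whose two-forms are the multiples of a symplectic form $\sigma$. We assume throughout that $b_2(X)\geq 5$, as in all known examples.

By a \emph{model} of $X$ we mean a smooth complete variety with trivial canonical bundle which is birational to $X$. The form $\sigma$ is symplectic on every model. For example, if $X$ is a crepant resolution of a singular variety, then all proper crepant resolutions of that variety are models of $X$.

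It is a basic conjecture that a birational class contains only finitely many projective minimal models up to isomorphism; see \cite{Kaw97}. For $X$ this is a theorem of Markman--Yoshioka \cite{MY15} and Amerik--Verbitsky \cite{AV17,AV20}, proved together with the Morrison--Kawamata cone conjecture. The proof records a model by its ample cone, so it says nothing about nonprojective models.

\medskip
\noindent\underline{Objective}: We decide when the set of \emph{all} models of $X$ is finite up to isomorphism, and we describe it when it is not.

\medskip
\noindent\underline{History}: Non-K\"ahler symplectic manifolds bimeromorphic to hyperk\"ahler manifolds were constructed using Mukai flops by Yoshioka \cite[\S4.4]{Yos01}; see also Oguiso--Schr\"oer \cite[\S6]{OS11}. Nonprojective symplectic resolutions of cones were constructed by Arbo--Proudfoot \cite{AP16} for hypertoric varieties, by Hubbard \cite{Hub24} for hyperpolygon spaces, and by Kaplan--Schedler \cite{KS25} for many quiver varieties.

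\medskip
\noindent\underline{Motivation}: Kaplan and Schedler give evidence that nonprojective resolutions far outnumber projective ones, and they single out finiteness as a basic question. Over a fixed singularity there are only finitely many projective resolutions from which to glue \cite{BCHM}. A compact hyperk\"ahler manifold can have infinitely many marked projective models, finite in number only modulo its birational automorphisms. One must therefore control gluings of projective models which lie arbitrarily far apart in the movable cone.

\subsection{Constructions using Lagrangian fibrations}

Let $f\colon Y\to B$ be a Lagrangian fibration on a model. Its generic fibre is a torsor under an abelian variety. The translations of this fibre form the \emph{Mordell--Weil group} $\MW(f)$, which acts birationally on $Y$. For a nonempty Zariski open subset $U\subseteq B$, let $\cT_f(U)\subseteq\MW(f)$ consist of the translations which are automorphisms of $f^{-1}(U)$. We call
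\[
\TS(f):=H^1_{\mathrm{Zar}}(B,\cT_f)
\]
the \emph{Zariski Tate--Shafarevich group}. Regluing $Y$ by a cocycle representing $\varphi\in\TS(f)$ gives a variety $Y^\varphi$, proper over $B$, which we call a \emph{twist} of $Y$. Because the cover is Zariski, $Y^\varphi$ is birational to $Y$. So it is again a model.

\begin{thm}\label{t:example}
For every $n\geq 2$ there is a projective K3 surface $S$ such that $S^{[n]}$ has infinitely many pairwise nonisomorphic models. They can be chosen to be twists of one projective Lagrangian fibration over $\bP^n$, and to agree with it over the complement of one point.
\end{thm}

\subsection{Finiteness up to twists}

Our main theorem says that twisting accounts for all failure of finiteness.

\begin{thm}\label{t:main}
Let $X$ be a projective hyperk\"ahler manifold with $b_2(X)\geq 5$.
\begin{itemize}
\item[(a)] There is a finite list of models of $X$, and of Lagrangian fibrations on them, such that every model of $X$ is isomorphic to a model in the list or to a twist of a fibration in the list.
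\item[(b)] For every Lagrangian fibration $f$ on a projective model of $X$, the group $\TS(f)$ is finitely generated.
\item[(c)] The set of isomorphism classes of models of $X$ is infinite if and only if one of the groups in (b) is infinite.
\end{itemize}
\end{thm}

In particular, all but finitely many models carry a Lagrangian fibration. The criterion in (c) involves only projective varieties.

\begin{cor}\label{c:finite}
The manifold $X$ has finitely many models up to isomorphism in each of the following cases:
\begin{itemize}
\item[(a)] $\NS(X)$ contains no nonzero isotropic class;
\item[(b)] $X$ has Picard number at most two;
\item[(c)] all fibres of all Lagrangian fibrations on projective models of $X$ are irreducible.
\end{itemize}
\end{cor}

Here is the idea of the proof. Every model $Y$ is covered by open subsets of projective models, whose ample cones are chambers in a hyperbolic space. We attach cohomology classes to each flop, and show that classes belonging to distant walls have nonzero product. If $Y$ required distant chambers, two such classes would be represented by disjoint cycles on $Y$. Hence $Y$ is covered using only chambers within a fixed distance of one point (Theorem \ref{t:ball}). This gives finiteness unless that point lies deep in a cusp. There $Y$ acquires a Lagrangian fibration, and we bound it one fibre at a time.

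\begin{rem}[Scope]
Models are schemes; we do not treat algebraic spaces. Theorem \ref{t:main} uses the hyperk\"ahler SYZ conjecture, proved in the recent preprints \cite{EM26,Ope26} and known earlier for all known deformation types. It enters only to produce a fibration from a cusp. Theorem \ref{t:example}, Corollary \ref{c:finite}(a) and Theorem \ref{t:ball} do not depend on it.
\end{rem}

\subsection{Relation to the work of Kaplan--Schedler \cite{KS25}}

In \cite{KS25}, following \cite{KS24}, local resolutions are chosen independently at isolated points, and a linear relation among roots prevents a single stability parameter from inducing the choices. Theorem \ref{t:example} rests on the same principle, with infinitely many choices at each point. The cones in Section \ref{s:open} are the orbit cones of \cite{ADHL}, also used in \cite{Hub24,KS25}. Here they are defined without assuming that the Cox ring is finitely generated.

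\subsection{Relation to earlier work on twists}

Analytic and \'etale twists of Lagrangian fibrations were studied by Markman \cite{Mar14}, Abasheva--Rogov \cite{AR25} and Abasheva \cite{Aba24}. Those twists usually change the bimeromorphic class. Regularity of birational translations is studied by Kim \cite{Kim24} and Koll\'ar \cite{Kol25} through N\'eron models, and our use of the Mordell--Weil group on the movable cone follows Kawamata \cite{Kaw97}. A related failure of finiteness, for not necessarily projective families of hyperk\"ahler manifolds over a curve, appears in \cite{FLTZ}.

\section{Preliminary results}

A \emph{marked model} is a model together with a birational map to $X$. Birational maps between models preserve the volume form up to a scalar, and so are isomorphisms in codimension one. We use this to identify divisors on all marked models. From now on models are marked, unless we speak of isomorphism classes.

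\subsection{Projective models}

Write $q$ and $(\ ,\ )$ for the Beauville--Bogomolov--Fujiki form, so that $\int_X x^{2n}$ is a fixed positive multiple of $q(x)^n$. Put $N:=\NS(X)\otimes\bR$. Let $\cP\subset N$ be the positive cone and $\cM\subseteq\cP$ the interior of the movable cone. We view $\bH:=\{x\in\cP: q(x)=1\}$ as hyperbolic space, and identify subcones of $\cP$ with subsets of $\bH$. Let $\Delta\subset\NS(X)$ be the set of primitive MBM classes. The hyperplanes $z^\perp$, for $z\in\Delta$, are the \emph{walls}.

\begin{thm}[\cite{AV15,AV20,Mar11,MY15}]\label{t:cone}\leavevmode
\begin{itemize}
\item[(a)] There is a constant $Q$ with $-Q\leq q(z)<0$ for all $z\in\Delta$. In particular, the walls are locally finite in $\cP$.
\item[(b)] The cone $\cM$ is cut out in $\cP$ by the inequalities $(x,E)>0$, for the prime divisors $E$ with $q(E)<0$. Each such $E^\perp$ is a wall.
\item[(c)] The chambers into which the walls divide $\cM$ are the ample cones of the projective models, one for each model.
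\item[(d)] There is a rational polyhedral cone $\Pi\subseteq\overline{\cM}$ whose $\Bir(X)$-translates cover $\cM$, and only finitely many walls meet $\Pi\cap\cP$.
\end{itemize}
\end{thm}

The action of $\Bir(X)$ on $N$ has finite kernel, since a birational map fixing an ample class is a polarized automorphism. We also need that a projective $\bQ$-factorial terminal minimal model of $X$ is smooth \cite{Nam06}, \cite[\S6]{GLR13}.

\subsection{Flops}

If the chambers of $X'$ and $X''$ share a facet in the wall $z^\perp$, a rational class inside this facet defines small contractions
\[
X'\xrightarrow{\ \pi'\ }\overline X\xleftarrow{\ \pi''\ }X''.
\]
We call this a \emph{flop}. Under $q$, the contracted curves have classes proportional to $z$, and $H^2(\overline X,\bQ)$ is the orthogonal complement of $z$ \cite[Lemma 2.1]{BL21}. Both exceptional loci are the preimage of the singular locus of $\overline X$. By Theorem \ref{t:cone}(d), there are finitely many flops modulo $\Bir(X)$.

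\begin{lem}[\cite{Kal06}]\label{l:semismall}
We have $\dim (X'\times_{\overline X}X'')\leq 2n$. If $W\subseteq\Exc(\pi')$ is an isotropic subvariety, then $\dim\pi'(W)\leq n-2$.
\end{lem}

\begin{proof}
By \cite[\S2]{Kal06}, $\overline X$ has finitely many symplectic leaves, and $\pi',\pi''$ are semismall with isotropic fibres. This gives the first claim. Let $\Sigma$ be a leaf. Hamiltonian flows lift to $X'$ and trivialize $\pi'^{-1}(\Sigma)$ locally over $\Sigma$. The form $\sigma-\pi'^*\sigma_\Sigma$ is killed by contraction with the lifted fields and vanishes on fibres. So it vanishes on every subvariety of $\pi'^{-1}(\Sigma)$. Thus $\pi'(W)$ is generically an isotropic subvariety of a singular leaf. As $\overline X$ is terminal, this leaf has dimension at most $2n-4$.
\end{proof}

\subsection{Lagrangian fibrations}

\begin{thm}[{\cite[Theorem 1.2]{EM26}, \cite{Ope26}}]\label{t:syz}
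A nonzero nef isotropic class $u\in\NS(X)$ is semiample and defines a Lagrangian fibration $f\colon X\to B$.
\end{thm}

Conversely, every Lagrangian fibration arises from such a class. The base is normal and projective, the smooth fibres are abelian varieties, and all fibres have pure dimension $n$, with all their subvarieties isotropic \cite{Mat99,Mat00}. Each fibre is connected and is set-theoretically cut out by $n$ equations. Hence it is connected in codimension one \cite{Har62}.

If $y\in N$ is orthogonal to $u$ and $h$ is ample, the Fujiki relation gives $y\,h^{n-1}u^n=y^2h^{n-2}u^n=0$. By the Hodge index theorem,
\begin{equation}\label{e:irreducible}
\text{a class in $u^\perp\subset N$ is numerically trivial on every irreducible fibre.}
\end{equation}

\subsection{The action of the orthogonal group}\label{ss:llv}

By \cite{LL97,Ver96}, the group $\SO(H^2(X,\bC),q)$ acts on $H^{\ev}(X,\bC)$ by graded algebra automorphisms, extending its action on $H^2$. The action is defined over $\bQ$ and is built from Lefschetz operators and their duals, so it is compatible with parallel transport. The one-parameter subgroup which scales $\sigma,\overline\sigma$ by $\lambda,\lambda^{-1}$ and fixes $H^{1,1}$ acts on $H^{a,b}$ by $\lambda^{(a-b)/2}$.

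\section{Locally projective examples}\label{s:examples}

Fix $n\geq 2$. We construct a Lagrangian fibration with nine fibres that can be reglued independently, and with Mordell--Weil rank at most eight.

\subsection{A linear system with nine split members}

\begin{lem}\label{l:k3}
There are a projective K3 surface $S$ of Picard number $9$ and a divisor class $H$ such that $|H|$ has nine distinct members $C_i+C_i'$, where $C_i,C_i'$ are smooth rational curves and $C_i\cdot C_i'=n+1$.
\end{lem}

\begin{proof}
In each summand of the root lattice $A_2^{\oplus3}$ choose three roots with sum zero, and call these nine roots $a_1,\dots,a_9$. Let $s\colon A_2^{\oplus 3}\to\bZ/3$ send each $a_i$ to $1$. Adjoin an orthogonal vector $w_0$ with $|w_0|^2=2n-2$, and set
\[
\Lambda:=\{mw_0+\alpha : m\in\bZ,\ \alpha\in A_2^{\oplus3},\ s(\alpha)\equiv 2m \bmod 3\}.
\]
This is an even positive definite lattice of rank $7$. It contains none of $\pm a_i,\pm w_0$, so it has no vector of square $2$. It contains the vectors $w_i:=w_0+2a_i$, of square $2n+6$, as well as
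\[
\mu_i:=\tfrac12(w_1-w_i)=a_1-a_i,\qquad \lambda_i:=\tfrac12(w_1+w_i)=w_1-\mu_i .
\]

Let $e,e'$ be the standard isotropic basis of the hyperbolic plane $U$. By \cite[Corollary 2.9]{Mor84} there is a K3 surface with $\NS(S)=U\oplus\Lambda(-1)$, and we may take $e$ to be nef. Since $\Lambda$ has no roots, the elliptic fibration $|e|$ has irreducible fibres. For $\lambda\in\Lambda$, the class
\[
C_\lambda:=e'+\left(\tfrac12|\lambda|^2-1\right)e+\lambda
\]
has square $-2$ and degree $1$ on $e$. It is therefore a section plus a multiple of $e$, and its square forces this multiple to vanish. We have $C_\lambda\cdot C_\mu=\frac12|\lambda-\mu|^2-2$. So $C_i:=C_{\lambda_i}$ and $C_i':=C_{\mu_i}$ satisfy $C_i\cdot C_i'=n+1$, and their sum is $H:=2e'+(n+1)e+w_1$ for every $i$. The nine members are distinct because $w_i\neq\pm w_j$ for $i\neq j$.
\end{proof}

The class $H$ is nef, has square $2n-2$, and has no fixed component. So $|H|\cong\bP^n$, and its general member is a smooth curve of genus $n$. Let $b_i\in|H|$ be the point $C_i+C_i'$. The nonintegral members form a finite union of closed subsets $|D|+|D'|$. Such a subset can contain $b_i$ only if $\{D,D'\}=\{C_i,C_i'\}$, and then it is a point. Hence $b_i$ has a Zariski neighbourhood $U_i$ in which every other curve is integral.

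\subsection{Regluing the moduli space of sheaves}

Fix a polarization of $S$, and consider semistable sheaves of rank $0$, first Chern class $H$ and Euler characteristic $1$. They are all stable, and their moduli space is fine, smooth, projective and symplectic \cite{Muk84}. Let $M$ be the component containing the line bundles on smooth curves. It is birational to $S^{[n]}$ \cite[Proposition 1.3]{Bea99}, so it is hyperk\"ahler of Picard number $10$. The support map $f\colon M\to|H|$ is a Lagrangian fibration.

Put $L_i:=\cO_S(C_i-C_i')$. Then $L_i\cdot H=0$ and $L_i\cdot C_i=-(n+3)$. Tensoring by $L_i$ defines $g_i\in\MW(f)$, which is an automorphism over $U_i\setminus\{b_i\}$.

\begin{lem}\label{l:notregular}
No nonzero power of $g_i$ is an automorphism over a neighbourhood of $b_i$.
\end{lem}

\begin{proof}
Suppose that $g_i^m$ is one, and let $\cF$ be a universal sheaf. Over a punctured neighbourhood of $b_i$, the families $(g_i^m)^*\cF$ and $\cF\otimes L_i^m$ agree up to a line bundle on the parameter space. The fibre $f^{-1}(b_i)$ has codimension $n\geq2$ in the smooth variety $M$, so this line bundle extends. Both families are flat, hence have depth at least two along $f^{-1}(b_i)\times S$, so the isomorphism extends too.

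Thus, for $F\in f^{-1}(b_i)$, the sheaves $F\otimes L_i^{mj}$ are stable for all $j\in\bZ$. Let $F_0\subset F$ be the maximal subsheaf supported on $C_i$. Stability bounds $\chi(F_0\otimes L_i^{mj})=\chi(F_0)-mj(n+3)$ from above, so $m=0$.
\end{proof}

Constant sheaves on an irreducible space are flasque. So for any Lagrangian fibration,
\begin{equation}\label{e:ts}
\TS(f)=\operatorname{coker}\Big(\MW(f)\longrightarrow H^0\big(B,\underline{\MW(f)}/\cT_f\big)\Big).
\end{equation}
We can now deduce Theorem \ref{t:example} from two general results proved in Section \ref{s:cusp}.

\begin{proof}[Proof of Theorem \ref{t:example}]
Let $\varphi_i$ be the section of $\underline{\MW(f)}/\cT_f$ given by $g_i$ on $U_i$ and by the identity away from $b_i$. By Lemma \ref{l:notregular}, these nine sections generate a free abelian group of rank $9$. By Lemma \ref{l:mw}, $\MW(f)$ has rank at most $10-2=8$. So some $\varphi_i$ has infinite order in $\TS(f)$. By Proposition \ref{p:infinite}, the twists $M^{k\varphi_i}$, for $k\geq1$, lie in infinitely many isomorphism classes.
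\end{proof}

\section{Models as open subsets}\label{s:open}

\subsection{The union of the projective models}

Glue all projective models of $X$ along the largest open subsets on which they are isomorphic. The result is an integral scheme $Z$, locally of finite type and usually not separated. Its points can be identified with their local rings in $\bC(X)$, and $\Bir(X)$ acts on it. The next argument is a standard use of the minimal model program; compare \cite{Sac24}.

\begin{lem}\label{l:cover}
The models of $X$ are exactly the nonempty open subsets of $Z$ which are proper over $\bC$. Two of them are isomorphic if and only if they lie in the same $\Bir(X)$-orbit.
\end{lem}

\begin{proof}
We only need to embed each affine open subset $U$ of a model in a projective model. Let $W$ be a smooth projective compactification of $U$. The divisor of $\sigma^n$ on $W$ is effective and disjoint from $U$. Run a minimal model program with scaling on $W$. It terminates because $W$ has the good minimal model $X$ \cite[Proposition 2.5]{Lai11}. At each step the contracted curves lie in the divisor of $\sigma^n$, so $U$ is untouched. The output is a $\bQ$-factorial terminal minimal model of $X$, and is therefore smooth.
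\end{proof}

\subsection{Orbit cones}

\begin{defn}
For a point $p\in Z$, not necessarily closed, consider the convex cone in $N$ generated by the effective divisors not containing $p$. Let $\Omega_p$ be the intersection of its interior with $\cM$.
\end{defn}

The cone $\Omega_p$ is open and convex. If $p$ is a specialization of $\xi$, then $\Omega_p\subseteq\Omega_\xi$.

\begin{lem}\label{l:omega}\leavevmode
\begin{itemize}
\item[(a)] A projective model $X'$ contains $p$ if and only if $\Amp(X')\subseteq\Omega_p$, and this holds if and only if $\Amp(X')$ meets $\Omega_p$.
\item[(b)] For a flop, $X'\cap X''=X'\setminus\Exc(\pi')$.
\end{itemize}
\end{lem}

\begin{proof}
Let $p\in X'$. Clearly $\Amp(X')\subseteq\Omega_p$. If $x\in\Omega_p$ is rational, then for $m$ large and divisible we have $mx\sim A+D$, with $A$ very ample on $X'$ and $D$ an effective divisor missing $p$. So $|mx|$ embeds $X'\setminus D$. If $x$ is ample on another model $X''$, this shows $p\in X''$, proving (a).

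If $p$ lies on both sides of a flop, then $\Omega_p$ contains the interior of the common facet, by convexity. Taking $x$ there gives $p\notin\Exc(\pi')$. The other inclusion in (b) is clear.
\end{proof}

It follows that the closure of $\Omega_p$ in $\cP$ is a locally finite convex polyhedron bounded by walls. A facet which misses $\cM$ lies in a supporting hyperplane of $\cM$. We call the other facets \emph{interior}. A general point of an interior facet determines a flop with $p\in X'\setminus X''=\Exc(\pi')$.

\subsection{Proper open subsets of a prevariety}

The following elementary lemma is in the spirit of Bia{\l}ynicki-Birula's finiteness theorem for good quotients \cite{BB98}.

\begin{lem}\label{l:finite}
Let $Z'$ be an integral scheme of finite type, with a morphism to a variety $B$. There are finitely many open subsets $W_1,\dots,W_m\subseteq Z'$ with the following property. If $U\subseteq B$ is open and $Y\subseteq Z'|_U$ is a nonempty open subset which is proper over $U$, then $Y=W_j|_U$ for some $j$.
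\end{lem}

\begin{proof}
Let $R\subset Z'\times_BZ'$ be the closure of the diagonal with the diagonal removed, and let $R_1,\dots,R_s$ be its irreducible components. Put $I:=\{a:\pr_2(R_a)\cap Y\neq\emptyset\}$. It suffices to prove that
\[
Y=Z'|_U\setminus\bigcup_{a\in I}\overline{\pr_1(R_a)} .
\]
If $Y$ met $\overline{\pr_1(R_a)}$ for some $a\in I$, then the irreducible set $R_a$ would meet $Y\times Y$. This is impossible since $Y$ is separated. Conversely, the closure of the diagonal in $Z'|_U\times_UY$ is proper and dominant over $Z'|_U$, hence surjective. So for each $p\in Z'|_U\setminus Y$ there is $y\in Y$ with $(p,y)\in R$.
\end{proof}

Taking $B$ to be a point, a finite union of projective models contains only finitely many models.

\section{A uniform bound in hyperbolic space}\label{s:ball}

\begin{thm}\label{t:ball}
There is a constant $R$, depending only on $X$, such that for every model $Y$ there is a point $x\in\cM$ with
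\[
Y\subseteq\bigcup\big\{X' \text{ projective}: d(x,\Amp(X'))\leq R\big\}.
\]
\end{thm}

We proceed in the following order:
\begin{enumerate}
\item[(1)] a model deforms together with the projective models covering it;
\item[(2)] each flop gives finitely many coisotropic cohomology classes;
\item[(3)] classes from distant walls have nonzero product;
\item[(4)] the half-spaces selected by a model are pairwise close;
\item[(5)] hence the cones $\Omega_p$, for $p\in Y$, all pass near one point.
\end{enumerate}

\subsection{Deforming a model}

This step adapts Huybrechts' comparison of the deformations of birational hyperk\"ahler manifolds \cite{Huy99}. The second cohomology groups of all projective models are identified, compatibly with $q$. By the local Torelli theorem, their Kuranishi families have as base a small ball $T$ in the period domain, centred at a point $0$. We shrink $T$ freely. For $z\in\Delta$, let $T_z\subset T$ be the smooth hypersurface on which $z$ has type $(1,1)$.

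\begin{lem}\label{l:families}
Let $X',X''$ be projective models, with Kuranishi families $\cX',\cX''\to T$. There is a bimeromorphic map $\phi\colon\cX'\dashrightarrow\cX''$ over $T$ which is a local isomorphism along $X'\cap X''$ and restricts to the identity there. It is an isomorphism away from the hypersurfaces $T_z$ of the walls separating the two chambers. These maps are compatible with composition and with the identifications of $H^2$.
\end{lem}

\begin{proof}
Consider first a flop, and put $U:=X'\cap X''$. By \cite[Theorem 2.2]{Nam01}, $\Def(\overline X)$ is smooth of the same dimension as $\Def(X')$, and $\pi'$ extends to a map of Kuranishi families over a map $\Def(X')\to\Def(\overline X)$. The latter is injective on tangent spaces, because $H^1(X',T_{X'})\to H^1(U,T_U)$ is injective. So it is an isomorphism. The same holds for $X''$, and we get proper modifications $\cX'\to\overline\cX\leftarrow\cX''$ of a normal space, which are local isomorphisms along $U$. They respect the identifications of $H^2$, and so the periods, since $H_2$ is generated by cycles in $U$. The classes in $H^2(\overline X)$ extend to $\overline\cX$. Hence any contracted curve has class proportional to $z$, and both modifications are isomorphisms away from $T_z$.

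In general, join general ample classes of $X'$ and $X''$ by a segment, and compose the maps for the flops it crosses. By Lemma \ref{l:omega} and convexity, $X'\cap X''$ lies in every intermediate model.

Finally, a composite of such maps from $\cX'$ to itself is a local isomorphism restricting to the identity on an open subset of $X'$ whose complement has codimension at least two. This open subset has no nonzero vector fields. So the composite is the identity to all orders.
\end{proof}

Let $Y$ be a model, and let $X_1,\dots,X_r$ be projective models whose union contains $Y$. Glue the families $\cX_i$ along the loci where the maps $\phi$ are local isomorphisms. We get a possibly non-Hausdorff complex manifold $\cZ$, with a submersion to $T$ and central fibre $\bigcup X_i$. Let $T^\circ\subset T$ be the complement of the finitely many hypersurfaces $T_z$ of walls separating two of the chambers. It is connected, and for $t\in T^\circ$ we have $\cZ_t=X_{i,t}$ for all $i$.

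\begin{lem}\label{l:trivialize}
After shrinking $T$, the inclusion of $Y$ extends to a $C^\infty$ open embedding $\Phi\colon Y\times T\to\cZ$ over $T$. For $t\in T^\circ$, the map $\Phi_t\colon Y\to\cZ_t$ is a diffeomorphism.
\end{lem}

\begin{proof}
Cover $Y$ by finitely many compact sets lying in product charts of the submersion. Each chart gives an extension near its compact set. Patch these one at a time, using a cutoff function and convex combinations in the coordinates of the new chart. After shrinking $T$ we obtain a local diffeomorphism $\Phi$. For $t\in T^\circ$, the map $\Phi_t$ is a connected covering of a simply connected manifold, hence a diffeomorphism. If two distinct points had the same image, then disjoint neighbourhoods of them would have overlapping open images. This would contradict injectivity over the dense set $T^\circ$.
\end{proof}

Parallel transport in $\cX_i$ to a point $t\in T^\circ$, followed by $\Phi_t^*$, gives a ring isomorphism $\theta_i\colon H^*(X_i)\to H^*(Y)$ independent of $t$. Each $\theta_j^{-1}\theta_i$ is a parallel transport operator and is the identity on $H^2$.

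\subsection{The classes attached to a flop}

Fix $z\in\Delta$, and write $\SO(z^\perp)$ for its stabilizer in $\SO(H^2(X,\bC))$. On a projective model, call a class $e\in H^{2k}$ with $k\leq n$ \emph{adapted to $z$} if it is fixed by $\SO(z^\perp)$ and $e\,v^n\neq0$ for some isotropic $v\in H^2(X,\bC)$. The classes we construct are coisotropic in the sense of Voisin \cite{Voi16}.

\begin{lem}\label{l:classes}
For a flop $X'\dashrightarrow X''$ in the wall $z^\perp$, there is a finite set $\cE\subset H^{\ev}(X',\bQ)$ of classes adapted to $z$ with the following property. Let $O\subseteq\cX'$ be a neighbourhood of a point $p\in X'\setminus X''$, and let $T'\subsetneq T_z$ be a closed analytic subset. Then there are $t\in T_z\setminus T'$ and a compact irreducible subvariety $E\subset X'_t$ such that:
\begin{itemize}
\item $E$ meets $O$;
\item $\phi$ is not a local isomorphism at any point of $E$;
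\item the class of $E$ is the parallel transport of an element of $\cE$.
\end{itemize}
\end{lem}

\begin{proof}
Let $\Gamma\subset\cX'\times_{\overline\cX}\cX''$ be the closure of the graph of $\phi$. Its central fibre has dimension $2n$ by Lemma \ref{l:semismall}. After shrinking $T$, all its fibres have pure dimension $2n$, and so form a continuous family of cycles.

Since $\cX'$ is smooth, the exceptional locus of $\Gamma\to\cX'$ has pure codimension one, by van der Waerden's purity theorem. It lies over $T_z$. By counting dimensions, each of its finitely many components $\cD$ is equidimensional over $T_z$, with fibres of dimension $2n$. In particular $\cD\to T_z$ is open and surjective. For general $t\in T_z$, let $L$ be an irreducible component of $\cD_t$, and put $E:=\pr_1(L)$. Using the Stein factorization of a resolution of $\cD$, we see that these subvarieties $E$ belong to one connected flat family. So they define a single class $e_\cD$, which is of Hodge type along $T_z$. Let $\cE$ be the set of the $e_\cD$.

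If $\Gamma\to\cX'$ were an isomorphism over $p$, then $X'\dashrightarrow X''$ would be regular at $p$. As it preserves the volume form, this would give $p\in X''$. So $p\in\pr_1(\cD)$ for some $\cD$, and openness of $\cD\to T_z$ provides $t$ and $E$.

It remains to see that $e=e_\cD$ is adapted to $z$. By Section \ref{ss:llv}, it is killed by the elements $\sigma_t\wedge\overline\sigma_t\in\bigwedge^2z^\perp=\mathfrak{so}(z^\perp)$ for $t\in T_z$. These span $\mathfrak{so}(z^\perp)$, because they fill out an open set of real two-planes. So $e$ is invariant.

Normalize relative symplectic forms on $\cX'$ and $\cX''$ to correspond under $\phi$, and let $\eta$ be their difference on $\cX'\times_T\cX''$. For a Hermitian form $\omega$, the integral $\int_{\Gamma_t}\eta\,\overline\eta\,\omega^{2n-2}$ vanishes for $t\notin T_z$, hence for all $t$. The integrand is nonnegative, so $L$ is Lagrangian for $\eta$. At a general point of $L$, a vector $\xi$ orthogonal to $TE$ satisfies $(\xi,0)\in(TL)^\perp=TL$, and so $\xi\in TE$. Thus $E$ is coisotropic, of some codimension $k\leq n$. In particular $\sigma_t^{n-k+1}|_E=0$ and $\sigma_t^{n-k}|_E\neq0$.

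Let $\kappa$ be a K\"ahler class on $X'_t$, and choose $c$ so that $v:=\sigma_t+\kappa+c\,\overline\sigma_t$ is isotropic. By type, a term $\sigma_t^a\kappa^{n-a-b}\overline\sigma_t^{\,b}$ of $v^n$ contributes to $\int_Ev^n\overline\sigma_t^{\,n-k}$ only if $a=b+n-k$. Coisotropy then forces $b=0$. Therefore
\[
\int_E v^n\,\overline\sigma_t^{\,n-k}=\binom nk\int_E\kappa^k(\sigma_t\overline\sigma_t)^{n-k}>0,
\]
and $e\,v^n\neq0$.
\end{proof}

\subsection{Products of classes from distant walls}

\begin{lem}\label{l:product}
For $i=1,2$, let $e_i\in H^{2k_i}(X_i)$ be adapted to $z_i$. There is a constant $c$ such that $\psi(e_1)\,e_2\neq0$ for every parallel transport operator $\psi\colon H^*(X_1)\to H^*(X_2)$ with $|(\psi z_1,z_2)|>c$.
\end{lem}

\begin{proof}
Let $A$ be the group of graded algebra automorphisms of $H^{\ev}(X_2,\bR)$ which are trivial on $H^2$. It commutes with the Lefschetz operators and their duals, hence with $\SO(H^2)$. So it preserves the Hodge--Riemann inner product of a K\"ahler class, and is compact.

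Rescale so that $q(z_i)=-1$. We may fix one operator $\psi_0$ and assume that $\psi\psi_0^{-1}$ has determinant $1$ on $H^2$, since there are only two cases. Then $\psi\psi_0^{-1}\in\SO(H^2)\cdot A$. Move $(z_1,e_1)$ to $X_2$ by $\psi_0$, followed by an element of $\SO(H^2)$ taking $\psi_0z_1$ to $z:=z_2$. Now both classes are adapted to $z$. We must show that $(ga\,e_1)\,e_2\neq0$ for $g\in\SO(H^2)$ and $a\in A$, whenever $|(gz,z)|$ is large.

Write $z=(v_+-v_-)/\sqrt2$, with $v_\pm$ isotropic and $(v_+,v_-)=1$. Let $\tau_\lambda$ scale $v_\pm$ by $\lambda^{\pm1}$ and fix their orthogonal complement. This subgroup is conjugate to the one giving the Hodge decomposition. So for $k\leq n$, its highest weight on $H^{2k}$ is $k$, with weight space $\bC v_+^k$, and its lowest weight on $H^{2n+2k}$ is $k-n$. If $c_1v_+^{k_1}$ is the component of $e_1$ of weight $k_1$, it follows that $e_1v_-^n=c_1v_+^{k_1}v_-^n$.

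The isotropic vectors not orthogonal to $z$ form a dense orbit of $\bC^*\times\SO(z^\perp)$ in the isotropic cone. Since $e_1$ is adapted to $z$, we get $e_1v_-^n\neq0$, and so $c_1\neq0$. Likewise the component of $e_2$ of weight $-k_2$ is $c_2v_-^{k_2}$ with $c_2\neq0$. As $|\lambda|\to\infty$ we obtain, uniformly in $a\in A$,
\begin{equation}\label{e:limit}
\lambda^{-k_1-k_2}\,(a\tau_\lambda e_1)\,(\tau_\lambda^{-1}e_2)\ \longrightarrow\ c_1c_2\,v_+^{k_1}v_-^{k_2}.
\end{equation}
The limit is nonzero, since $\int v_+^nv_-^n\neq0$ by the Fujiki relation.

Finally, write $(gz,z)=-\frac12(\lambda^2+\lambda^{-2})=(\tau_\lambda z,\tau_\lambda^{-1}z)$ with $\lambda\in\bC$ large. By Witt's theorem there is $h\in\SO(H^2)$ with $hgz=\tau_\lambda z$ and $hz=\tau_\lambda^{-1}z$. By invariance, $hge_1=\tau_\lambda e_1$ and $he_2=\tau_\lambda^{-1}e_2$. Thus $h$ takes $(ga\,e_1)\,e_2$ to $(a\tau_\lambda e_1)(\tau_\lambda^{-1}e_2)$, which is nonzero by \eqref{e:limit}.
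\end{proof}

\subsection{The half-spaces of a model}

For $z\in\Delta$, put $\bH_z:=\{x\in\bH:(x,z)\geq0\}$. We say that a model $Y$ \emph{selects} $z$ if, for some closed point $p\in Y$, we have $\Omega_p\subseteq\bH_z$ and $z^\perp$ contains an interior facet of $\Omega_p$.

\begin{prop}\label{p:pairwise}
There is a constant $D$, depending only on $X$, such that $d(\bH_{z_1},\bH_{z_2})\leq D$ whenever one model selects both $z_1$ and $z_2$.
\end{prop}

\begin{proof}
Let $Y$ be such a model. We may assume that the two half-spaces are disjoint. For $i=1,2$, choose a flop $X_i\dashrightarrow X_i^-$ in $z_i^\perp$, with $\Amp(X_i)\subseteq\bH_{z_i}$, and a point $p_i\in Y\cap X_i\setminus X_i^-$. Let $\cE_i$ be the set given by Lemma \ref{l:classes}. Form $\cZ$ and $\Phi$ from a finite collection of projective models which covers $Y$ and includes these four.

Let $\cZ^{(i)}\subseteq\cZ$ be the union of the families whose chambers lie outside $\bH_{z_i}$. As the half-spaces are disjoint, $\cZ=\cZ^{(1)}\cup\cZ^{(2)}$. Choose compact sets $K_i\subseteq Y\cap\cZ^{(i)}$ with $Y=K_1\cup K_2$, and shrink $T$ so that $\Phi(K_i\times T)\subseteq\cZ^{(i)}$.

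Apply Lemma \ref{l:classes} to the neighbourhood $\Phi(Y\times T)\cap\cX_i$ of $p_i$. We get a point $t=t_i\in T_{z_i}$, lying on no other hypersurface removed from $T^\circ$, and a subvariety $E_i\subset X_{i,t}$ of class $e_i\in\cE_i$ which meets $\Phi_t(Y)$. By Lemma \ref{l:families}, models on the same side of $z_i^\perp$ have the same fibre over $t$. Hence
\[
\cZ_t=X_{i,t}\cup X^-_{i,t},\qquad \cZ^{(i)}_t=X^-_{i,t},\qquad E_i\cap X^-_{i,t}=\emptyset .
\]
So $E_i$ is closed in $\cZ_t$, and $F_i:=\Phi_t^{-1}(E_i)$ is compact. Its image is a nonempty, open and compact subset of the connected Hausdorff space $E_i$. Thus $\Phi_t$ maps $F_i$ onto all of $E_i$.

For $t'\in T^\circ$ close to $t$, the cycle $\Phi_{t'}(F_i)$ is homotopic to $E_i$ within $\cX_i$. So $F_i$ is a topological cycle on $Y$ representing $\theta_i(e_i)$. It avoids $K_i$. Therefore $F_1\cap F_2=\emptyset$, and
\[
\theta_2^{-1}\theta_1(e_1)\cdot e_2=0 .
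\]
Up to isomorphism there are finitely many flops, and hence finitely many triples $(X_i,z_i,e_i)$. Lemma \ref{l:product} now bounds $|(z_1,z_2)|$ by a constant depending only on $X$. This bounds the distance between the two walls, and so between the half-spaces.
\end{proof}

\subsection{Proof of Theorem \ref{t:ball}}

The last step is a coarse Helly argument, of the kind used by Sageev \cite{Sag97}. For a closed point $p\in Y$, let $P_p$ be the closure of $\Omega_p$ in $\bH$. Brackets $\langle\ ,\ \rangle$ denote the Riemannian metric.

\begin{lem}\label{l:angle}
There is $\epsilon>0$, depending only on $X$, with the following property. Let $w\in\overline\cM\cap\bH$ lie outside $P_p$, let $y$ be the nearest point of $P_p$, and let $\xi$ be the unit vector at $y$ pointing to $w$. Then $Y$ selects a class $z$ such that $P_p\subseteq\bH_z$, $y\in z^\perp$, and the outer unit normal $\nu$ of $\bH_z$ satisfies $\langle\xi,\nu\rangle\geq\epsilon$.
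\end{lem}

\begin{proof}
Write $\xi=\sum a_j\nu_j$ with $a_j\geq0$, where the $\nu_j$ are linearly independent outer unit normals of facets through $y$. If two walls $z^\perp,z'^\perp$ meet in $\bH$, then $(z,z')$ is an integer of absolute value at most $Q$. So the $\nu_j$ have one of finitely many Gram matrices, and $\sum a_j$ is uniformly bounded. Since $1=\sum a_j\langle\xi,\nu_j\rangle$, some $\langle\xi,\nu_j\rangle$ is bounded below. The corresponding half-space does not contain $w\in\overline\cM$, so the facet is interior.
\end{proof}

Fix $o\in\cM\cap\bH$. The distances $d(o,P_p)$ are bounded, since finitely many projective models cover $Y$. By local finiteness of the walls, they attain a maximum $a$ at some $p_1$. Let $x$ be the point of $P_{p_1}$ nearest to $o$. We claim that $r:=d(x,P_p)$ is bounded in terms of $X$ alone, for every $p$.

We may assume $a>0$ and $r>0$. Let $\xi$ be the unit vector at $x$ pointing to $o$. Lemma \ref{l:angle}, applied to $o$ and $P_{p_1}$, gives a selected class $z_1$ with $x\in z_1^\perp$ and $\langle\xi,\nu_1\rangle\geq\epsilon$. Applied to $x$ and $P_p$, it gives a selected class $z_2$ with $P_p\subseteq\bH_{z_2}$ such that $s:=d(x,\bH_{z_2})$ satisfies $\sinh s\geq\epsilon\sinh r$.

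By the choice of $a$, there is $w\in\bH_{z_2}$ with $d(o,w)\leq d(o,x)$. The law of cosines shows that the angle $\vartheta$ at $x$ between $o$ and $w$ satisfies $\cos\vartheta\geq\tanh(s/2)$. Moreover, $\bH_{z_2}$ subtends an angle of at most $2\arccos(\tanh s)$ at $x$. Both angles tend to zero as $s\to\infty$. So once $s$ exceeds a constant depending on $\epsilon$, every unit vector $\xi'$ pointing from $x$ to $\bH_{z_2}$ satisfies $\langle\xi',\nu_1\rangle\geq\epsilon/2$. Then
\[
\sinh d(\bH_{z_1},\bH_{z_2})\geq\tfrac{\epsilon}{2}\sinh s .
\]
Proposition \ref{p:pairwise} bounds $s$, and hence $r$, as claimed.

By Lemma \ref{l:omega}, the point of $P_p$ nearest to $x$ lies in the nef cone of a projective model containing $p$. Moving $x$ slightly into $\cM$ completes the proof. \qed

\section{Models at a cusp}\label{s:cusp}

Fix a Lagrangian fibration on a projective model, with base $B$ and primitive nef isotropic class $u$. Call a projective model a \emph{$u$-model} if $u$ is nef on it, and let $Z_u\subseteq Z$ be the union of the $u$-models. A wall separating two $u$-models contains $u$. So any two are joined by flops over $B$, and we have a morphism $f\colon Z_u\to B$. All $u$-models have the same generic fibre; let $\MW$ be its group of translations. Points $b\in B$ will always be closed.

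\subsection{Euclidean geometry of the cusp}

If $x\in\bH$ lies on the wall $z^\perp$, the Cauchy--Schwarz inequality in $x^\perp$ gives $|(z,u)|\leq\sqrt Q\,(x,u)$. Hence
\begin{equation}\label{e:horoball}
\text{every wall meeting the horoball $\{x\in\bH:(x,u)<Q^{-1/2}\}$ contains $u$.}
\end{equation}
The ray from a point of this horoball towards $u$ crosses no wall. So every chamber of $\cM$ meeting the horoball belongs to a $u$-model. These observations hold for any integral isotropic $u\in\overline\cM$.

Consider the affine space
\[
\bE:=\{x\in N:(x,u)=1\}/\bR u .
\]
It is Euclidean, with metric $-q$ on its space of translations $u^\perp/\bR u$. The walls containing $u$ give a locally finite arrangement in $\bE$. Let $\cM^u$ and $\Omega^u_p$, for $p\in Z_u$, be the images of $\cM$ and $\Omega_p$ in $\bE$. These cones, like the ample cones of $u$-models, are stable under adding positive multiples of $u$. So by \eqref{e:horoball}, the chambers of $\cM^u$ correspond to the $u$-models, and Lemma \ref{l:omega}(a) holds for $\Omega^u_p$. A facet of $\Omega_p^u$ either lies in the boundary of $\cM^u$, or comes from a flop over $B$ whose exceptional locus contains $p$.

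Let $N_0\subseteq u^\perp$ be spanned by the \emph{vertical} prime divisors, those not dominating $B$. It contains $u$. Let $V\subseteq u^\perp/\bR u$ be the orthogonal complement of $N_0/\bR u$.

\begin{lem}\label{l:mw}
The set $\cM^u$ is invariant under $V$ and bounded modulo $V$. The group $\MW$ has a subgroup $G$ of finite index which acts faithfully on $\bE$ as a full lattice of rational translations in $V$. In particular, $\MW$ is finitely generated of rank at most $\dim N-2$.
\end{lem}

\begin{proof}
By \eqref{e:irreducible}, a prime divisor orthogonal to $u$ is vertical. So Theorem \ref{t:cone}(b) shows that $\cM^u$ is cut out by vertical divisors, and is $V$-invariant. A vertical prime divisor $E$ is a component of a member of some $|mu|$. Movable classes pair nonnegatively with effective divisors, so $0\leq(x,E)\leq m$ on $\cM^u$. This proves boundedness.

The group $\MW$ acts on the definite lattice $u^\perp/\bZ u$ through a finite group. So a subgroup of finite index acts on $\bE$ by a discrete group of rational translations. These preserve $\cM^u$, hence lie in $V$. An element acting trivially on $\bE$ acts trivially on $N$, so the kernel is finite, and we can pass to a torsion-free subgroup $G$ of finite index.

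It remains to show that $G$ spans $V$. Let $h$ be ample on a $u$-model and let $y\in u^\perp$ be integral. By \eqref{e:irreducible}, $y$ defines a rational point of $\operatorname{Pic}^0$ of the generic fibre. The polarization $h$ defines an isogeny onto $\operatorname{Pic}^0$. So there are $g\in G$ and $m>0$ such that $g(h)-h-my$ is trivial on the generic fibre, and hence lies in $N_0$. Thus $G$ spans $u^\perp/N_0\cong V$.
\end{proof}

It follows that $G$ acts cocompactly on the closure of $\cM^u$. In particular, there are finitely many $G$-orbits of $u$-models, and of flops between them.

\subsection{Orbit cones along a fibre}

For $b\in B$ and a $u$-model $X'$, put
\[
V_b:=\{y\in V: y\text{ is numerically trivial on }X'_b\},\qquad G_b:=G\cap V_b .
\]
The subspace $V_b$ is rational, and does not depend on $X'$. Indeed, suppose that a flop in $z^\perp$ changes the fibre over $b$, and let $y\in V_b$. Then $(y,z)=0$, so $y$ descends to $\overline X$, and it is numerically trivial on $\overline X_b$ and on $X''_b$.

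\begin{lem}\label{l:rigid}
Let $y\in V$. If $y\in V_b$, then $\Omega^u_p$ is invariant under $\bR y$ for every $p\in f^{-1}(b)$. Conversely, if $\Omega_\xi^u$ is invariant under $\bR y$ for the generic point $\xi$ of one component of $X'_b$, then $y\in V_b$.
\end{lem}

\begin{proof}
If $y\in V_b$, then $y$ is parallel to both kinds of facets of $\Omega^u_p$. This proves the first claim.

For the converse, call a point $\zeta\in f^{-1}(b)$ \emph{free} if $\Omega^u_\zeta$ is invariant under $\bR y$. Let $\xi$ be a free generic point, and let $W$ be its closure in any $u$-model containing it. For $x\in\Omega_\xi^u$ and all $s\in\bR$, the class $x+sy$ is effective on $W$. So $y|_W$ and $-y|_W$ are both pseudoeffective, and $y|_W$ is numerically trivial.

We claim that every specialization $\zeta$ of $\xi$ of dimension $n-1$ is free. Otherwise $\Omega^u_\zeta$ has a facet not parallel to $y$. This gives a flop over $B$, with contraction $\pi\colon X''\to\overline X$, such that $\zeta\in\Exc(\pi)$ and $y$ is nonzero on contracted curves. The closure of $\zeta$ in $X''$ is isotropic, so by Lemma \ref{l:semismall} it contains a contracted curve. But $\xi\in X''$, and this curve lies in the closure of $\xi$, where $y$ is numerically trivial. This contradiction proves the claim.

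An open convex set containing a line is invariant along that line. So a generization of a free point is free. Since $X'_b$ is connected in codimension one, all of its generic points are free. Hence $y$ is numerically trivial on $X'_b$.
\end{proof}

Each flop over $B$ determines a linear form $(z,-)$ on $V$, and a closed subset of $B$, the image of its exceptional locus. Both depend only on the $G$-orbit of the flop. By Lemma \ref{l:rigid}, $V_b$ is the common kernel of the forms whose closed subsets contain $b$. So only finitely many subspaces $V_b$ occur.

\begin{lem}\label{l:diameter}
There is a constant $D_u$ such that, for every model $Y\subseteq Z_u$ and every $b\in B$, the image of $\bigcup_{p\in Y_b}\Omega_p^u$ in $\bE/V_b$ has diameter at most $D_u$.
\end{lem}

\begin{proof}
There is a bound $c$ on the number of components of a fibre of a $u$-model, and a radius $r_0>0$ such that every chamber of $\cM^u$ contains a ball of radius $r_0$.

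Let $\xi$ be the generic point of a component of $f^{-1}(b)$. If $g\in G$ fixes $\xi$, then the convex set $\Omega^u_\xi$ is invariant under $g$, and so under $\bR g$. By Lemma \ref{l:rigid}, $g\in G_b$. Thus elements in different cosets of $G_b$ move $\xi$ to different points, and each $u$-model contains at most $c$ of these points. Therefore a general point of $\cM^u$ lies in at most $c$ of the sets $\Omega_\xi^u+g$, for $g\in G/G_b$. Integrating, we get
\[
\operatorname{vol}(\Omega^u_\xi/V_b)\leq c\cdot\operatorname{vol}\big(\cM^u/(V_b+G)\big).
\]
The right side is finite and takes finitely many values. A convex set of bounded volume which contains a ball of radius $r_0$ has bounded diameter. So the diameter of $\Omega^u_\xi/V_b$ is at most a constant $D'$, independent of $b$ and $\xi$.

The fibre $Y_b$ is connected by Zariski's main theorem, and has pure dimension $n$. It also has at most $c$ components. Indeed, $Y$ and a $u$-model $X'$ have a common resolution over $B$, on which the two relative canonical divisors agree. By the change of variables formula of motivic integration \cite{DL99}, $Y_b$ and $X'_b$ have the same Hodge--Deligne polynomial, whose leading coefficient counts components.

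If $p$ lies on the component with generic point $\xi$, then $\Omega^u_p\subseteq\Omega_\xi^u$. In particular, components which meet have overlapping cones. We can take $D_u=cD'$.
\end{proof}

\subsection{Finiteness up to twists}

\begin{prop}\label{p:twists}
There are finitely many models in $Z_u$ such that every model in $Z_u$ is a twist of one of them.
\end{prop}

\begin{proof}
Let $Y\subseteq Z_u$ be a model and let $b\in B$. By Lemmas \ref{l:rigid} and \ref{l:diameter}, all the sets $\Omega^u_p$ with $p\in Y_b$ meet one ball of radius $D_u+1$ centred in $\cM^u$. Some $g\in G$ moves this ball into a fixed bounded open subset of $\bE$. Let $Z'$ be the union of the finitely many $u$-models whose chambers meet that subset. Then $gY_b\subseteq Z'$. Since $Y$ is proper, $gY\subseteq Z'$ over a neighbourhood of $b$.

Take $W_1,\dots,W_m\subseteq Z'$ as in Lemma \ref{l:finite}. We have shown that, locally on $B$, every model in $Z_u$ is a $G$-translate of some $W_j$. Discard the $W_j$ that never occur, and let $B_j$ be the largest open subset over which $W_j$ is proper. Let $B_{ij}\subseteq B_i\cap B_j$ be the open set of points near which $W_i$ is a $G$-translate of $W_j$. It is nonempty, because the generic fibres agree.

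Glue the $B_j$ along the $B_{ij}$ to form an integral scheme $\widetilde B$ of finite type, with a local isomorphism to $B$. Each model $Y\subseteq Z_u$ defines a section $B\to\widetilde B$, which lands in the chart $B_j$ wherever $Y$ is locally a translate of $W_j$. The image of a section is an open subset which is proper over $\bC$. By Lemma \ref{l:finite} again, there are finitely many sections. Two models with the same section are locally $G$-translates of one another, so each is a twist of the other.
\end{proof}

\subsection{Counting twists}

\begin{prop}\label{p:rank}
For every model $Y\subseteq Z_u$, the group $\TS(f|_Y)$ is finitely generated, and its rank does not depend on $Y$.
\end{prop}

\begin{proof}
Put $\cT:=\cT_{f|_Y}$. An element of the stalk $\cT_b$ permutes the components of $Y_b$. So some power of it lies in $G$ and fixes a generic point. By Lemma \ref{l:rigid}, this power lies in $G_b$.

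Conversely, by Lemma \ref{l:rigid}, each $g\in G_b$ preserves the fibre $X'_b$ of every $u$-model $X'$. By properness it preserves $X'$ over a neighbourhood of $b$. Fix a finite union $Z'$ of $u$-models containing $Y$. Then $gY\subseteq Z'$ near $b$. By Lemma \ref{l:finite}, the $G_b$-orbit of the germ of $Y$ over $b$ has at most $m$ elements, with $m$ independent of $b$.

So $\cT_b$ lies between $m!\,G_b$ and the saturation of $G_b$ in $\MW$. This has two consequences. First, $\cT\otimes\bQ$ is the subsheaf of the constant sheaf $G\otimes\bQ$ with stalks $G_b\otimes\bQ$. This subsheaf, and hence $\TS(f|_Y)\otimes\bQ$, is independent of $Y$. Second, only finitely many subgroups occur as stalks. The locus where $\cT_b$ contains a given subgroup is open. So $B$ is a finite union of irreducible locally closed subsets on which $\cT$ is constant. Therefore $H^0(B,\underline{\MW}/\cT)$ embeds in a finite product of quotients of $\MW$, and \eqref{e:ts} gives finite generation.
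\end{proof}

Different twists could be isomorphic by maps which ignore the fibration. The next proof rules this out with a numerical invariant.

\begin{prop}\label{p:infinite}
Let $X'$ be a $u$-model and let $\varphi\in\TS(f|_{X'})$ have infinite order. Then the twists of $X'$ by $k\varphi$, for $k\geq1$, lie in infinitely many isomorphism classes.
\end{prop}

\begin{proof}
For a model $Y\subseteq Z_u$, put
\[
r(Y):=\inf_{x\in\bE}\ \sup_{p\in Y}\ d_\bE(x,\Omega^u_p).
\]
This is finite, since finitely many $u$-models cover $Y$.

Replace $\varphi$ by a multiple, so that in \eqref{e:ts} it is represented by elements $g_j\in G$ on a finite open cover $\{U_j\}$ of $B$. The twist by $k\varphi$ is the model $Y_k\subseteq Z_u$ which equals $g_j^kX'$ over $U_j$. We claim that $r(Y_k)\to\infty$.

Suppose instead that $r(Y_k)<C$ for infinitely many $k$, as witnessed by points $x_k\in\bE$. Choose $x_0$ in the chamber of $X'$. For $b\in U_j$ and $p\in(Y_k)_b$, we have $x_0+kg_j\in\Omega_p^u$. By Lemma \ref{l:diameter},
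\[
d\big(x_k-x_0-kg_j,\ V_b\big)\leq C+D_u .
\]
Project orthogonally to $V$, divide by $k$, and let $k\to\infty$. We find that the element $(g_j\bmod V_b)$ of $\prod V/V_b$ lies in the closure of the image of $V$, where the product is over the finitely many pairs $(j,V_b)$ with $b\in U_j$. This image is a rational linear subspace, so the element comes from $G\otimes\bQ$. By the description of $\cT\otimes\bQ$ above, $\varphi$ is torsion. This contradiction proves the claim.

Now suppose that $\gamma Y_k=Y_l$ for some $\gamma\in\Bir(X)$, and that $r(Y_l)>0$. Then $Y_l$ is covered by projective models on which $u':=\gamma u$ is nef. If $u'\neq u$, then $(u',u)>0$, and the point $u'/(u',u)\in\bE$ lies in the closure of $\Omega^u_p$ for every $p\in Y_l$. This gives $r(Y_l)=0$, a contradiction. So $\gamma$ fixes $u$ and acts on $\bE$ by an isometry, whence $r(Y_k)=r(Y_l)$. By Lemma \ref{l:cover} and the claim, infinitely many isomorphism classes occur.
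\end{proof}

\subsection{Proof of Theorem \ref{t:main}}

Let $u_1,\dots,u_s$ be the primitive generators of the isotropic rays of the cone $\Pi$ in Theorem \ref{t:cone}(d), and let $R$ be as in Theorem \ref{t:ball}. Since $\Pi$ is polyhedral, the set
\[
K:=\{x\in\Pi\cap\bH : (x,u_i)\geq e^{-R}Q^{-1/2}\text{ for all }i\}
\]
is compact. Let $Y$ be a model. After changing its marking, we may assume that the point $x$ of Theorem \ref{t:ball} lies in $\Pi$. There are two cases.
\begin{itemize}
\item[-] If $x\in K$, then $Y$ lies in the union of the finitely many projective models whose chambers come within distance $R$ of $K$. By Lemma \ref{l:finite}, there are finitely many such $Y$.
\item[-] If $x\notin K$, then for some $i$ the closed ball of radius $R$ about $x$ lies in the horoball \eqref{e:horoball} of $u_i$. So $Y$ is covered by projective models on which $u_i$ is nef. By Theorem \ref{t:syz}, $u_i$ defines a Lagrangian fibration, and $Y\subseteq Z_{u_i}$. By Proposition \ref{p:twists}, $Y$ is a twist of one of finitely many models.
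\end{itemize}
This proves (a), and (b) is contained in Proposition \ref{p:rank}.

If one of the groups in (b) is infinite, it has an element of infinite order, and Proposition \ref{p:infinite} gives infinitely many models. If they are all finite, then by Proposition \ref{p:rank} each fibration in the list of (a) has finitely many twists. So $X$ has finitely many models. This proves (c). \qed

\begin{proof}[Proof of Corollary \ref{c:finite}]
In case (a), $\Pi$ has no isotropic rays, and only the first case above occurs. In case (b) we have $V=0$ at every cusp. In case (c) we have $V_b=V$ for all $b$, by \eqref{e:irreducible}. In both cases $\cT_f\otimes\bQ$ is a constant sheaf, so $\TS(f)$ is finite and Theorem \ref{t:main}(c) applies.
\end{proof}

\begin{thebibliography}{BCHM10}

\bibitem[Aba24]{Aba24}
A.~Abasheva, \emph{Shafarevich--Tate groups of holomorphic Lagrangian fibrations II}, arXiv:2407.09178.

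\bibitem[ADHL15]{ADHL}
I.~Arzhantsev, U.~Derenthal, J.~Hausen, and A.~Laface, \emph{Cox rings}, Cambridge University Press, 2015.

\bibitem[AP16]{AP16}
M.~Arbo and N.~Proudfoot, \emph{Hypertoric varieties and zonotopal tilings}, Int. Math. Res. Not. (2016), 7268--7301.

\bibitem[AR25]{AR25}
A.~Abasheva and V.~Rogov, \emph{Shafarevich--Tate groups of holomorphic Lagrangian fibrations}, Math. Z. \textbf{311} (2025).

\bibitem[AV15]{AV15}
E.~Amerik and M.~Verbitsky, \emph{Rational curves on hyperk\"ahler manifolds}, Int. Math. Res. Not. (2015), 13009--13045.

\bibitem[AV17]{AV17}
E.~Amerik and M.~Verbitsky, \emph{Morrison--Kawamata cone conjecture for hyperk\"ahler manifolds}, Ann. Sci. \'Ec. Norm. Sup\'er. \textbf{50} (2017), 973--993.

\bibitem[AV20]{AV20}
E.~Amerik and M.~Verbitsky, \emph{Collections of orbits of hyperplane type in homogeneous spaces, homogeneous dynamics, and hyperk\"ahler geometry}, Int. Math. Res. Not. (2020), 25--38. arXiv:1604.03927.

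\bibitem[BB98]{BB98}
A.~Bia{\l}ynicki-Birula, \emph{Finiteness of the number of maximal open subsets with good quotients}, Transform. Groups \textbf{3} (1998), 301--319.

\bibitem[BCHM10]{BCHM}
C.~Birkar, P.~Cascini, C.~Hacon, and J.~McKernan, \emph{Existence of minimal models for varieties of log general type}, J. Amer. Math. Soc. \textbf{23} (2010), 405--468.

\bibitem[Bea99]{Bea99}
A.~Beauville, \emph{Counting rational curves on K3 surfaces}, Duke Math. J. \textbf{97} (1999), 99--108.

\bibitem[BL21]{BL21}
B.~Bakker and C.~Lehn, \emph{A global Torelli theorem for singular symplectic varieties}, J. Eur. Math. Soc. \textbf{23} (2021), 949--994.

\bibitem[DL99]{DL99}
J.~Denef and F.~Loeser, \emph{Germs of arcs on singular algebraic varieties and motivic integration}, Invent. Math. \textbf{135} (1999), 201--232.

\bibitem[EM26]{EM26}
P.~Engel and M.~Mauri, \emph{Hyperk\"ahler SYZ conjecture}, arXiv:2610.12277.

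\bibitem[FLTZ]{FLTZ}
L.~Fu, Z.~Li, T.~Takamatsu, and H.~Zou, \emph{Finiteness of pointed families of symplectic varieties: a geometric Shafarevich conjecture}, preprint.

\bibitem[GLR13]{GLR13}
D.~Greb, C.~Lehn, and S.~Rollenske, \emph{Lagrangian fibrations on hyperk\"ahler manifolds: on a question of Beauville}, Ann. Sci. \'Ec. Norm. Sup\'er. \textbf{46} (2013), 375--403.

\bibitem[Har62]{Har62}
R.~Hartshorne, \emph{Complete intersections and connectedness}, Amer. J. Math. \textbf{84} (1962), 497--508.

\bibitem[Hub24]{Hub24}
A.~Hubbard, \emph{All crepant resolutions of hyperpolygon spaces via their Cox rings}, arXiv:2406.04117.

\bibitem[Huy99]{Huy99}
D.~Huybrechts, \emph{Compact hyperk\"ahler manifolds: basic results}, Invent. Math. \textbf{135} (1999), 63--113.

\bibitem[Kal06]{Kal06}
D.~Kaledin, \emph{Symplectic singularities from the Poisson point of view}, J. Reine Angew. Math. \textbf{600} (2006), 135--156.

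\bibitem[Kaw97]{Kaw97}
Y.~Kawamata, \emph{On the cone of divisors of Calabi--Yau fiber spaces}, Internat. J. Math. \textbf{8} (1997), 665--687.

\bibitem[Kim24]{Kim24}
Y.-J. Kim, \emph{The N\'eron model of a higher-dimensional Lagrangian fibration}, arXiv:2410.21193.

\bibitem[Kol25]{Kol25}
J.~Koll\'ar, \emph{N\'eron models, minimal models, and birational group actions}, arXiv:2502.13800.

\bibitem[KS24]{KS24}
D.~Kaplan and T.~Schedler, \emph{Crepant resolutions of stratified varieties via gluing}, Int. Math. Res. Not. (2024), 12161--12200.

\bibitem[KS25]{KS25}
D.~Kaplan and T.~Schedler, \emph{Nonprojective crepant resolutions of quiver varieties}, arXiv preprint, May 2025.

\bibitem[Lai11]{Lai11}
C.-J. Lai, \emph{Varieties fibered by good minimal models}, Math. Ann. \textbf{350} (2011), 533--547.

\bibitem[LL97]{LL97}
E.~Looijenga and V.~Lunts, \emph{A Lie algebra attached to a projective variety}, Invent. Math. \textbf{129} (1997), 361--412.

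\bibitem[Mar11]{Mar11}
E.~Markman, \emph{A survey of Torelli and monodromy results for holomorphic-symplectic varieties}, Complex and differential geometry, Springer, 2011, pp.~257--322.

\bibitem[Mar14]{Mar14}
E.~Markman, \emph{Lagrangian fibrations of holomorphic-symplectic varieties of $K3^{[n]}$-type}, Algebraic and complex geometry, Springer, 2014, pp.~241--283.

\bibitem[Mat99]{Mat99}
D.~Matsushita, \emph{On fibre space structures of a projective irreducible symplectic manifold}, Topology \textbf{38} (1999), 79--83; addendum, \textbf{40} (2001), 431--432.

\bibitem[Mat00]{Mat00}
D.~Matsushita, \emph{Equidimensionality of Lagrangian fibrations on holomorphic symplectic manifolds}, Math. Res. Lett. \textbf{7} (2000), 389--391.

\bibitem[Mor84]{Mor84}
D.~Morrison, \emph{On K3 surfaces with large Picard number}, Invent. Math. \textbf{75} (1984), 105--121.

\bibitem[Muk84]{Muk84}
S.~Mukai, \emph{Symplectic structure of the moduli space of sheaves on an abelian or K3 surface}, Invent. Math. \textbf{77} (1984), 101--116.

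\bibitem[MY15]{MY15}
E.~Markman and K.~Yoshioka, \emph{A proof of the Kawamata--Morrison cone conjecture for holomorphic symplectic varieties of $K3^{[n]}$ or generalized Kummer deformation type}, Int. Math. Res. Not. (2015), 13563--13574.

\bibitem[Nam01]{Nam01}
Y.~Namikawa, \emph{Deformation theory of singular symplectic $n$-folds}, Math. Ann. \textbf{319} (2001), 597--623.

\bibitem[Nam06]{Nam06}
Y.~Namikawa, \emph{On deformations of $\bQ$-factorial symplectic varieties}, J. Reine Angew. Math. \textbf{599} (2006), 97--110.

\bibitem[Ope26]{Ope26}
OpenAI, \emph{The strong hyperk\"ahler SYZ conjecture}, preprint, September 2026.

\bibitem[OS11]{OS11}
K.~Oguiso and S.~Schr\"oer, \emph{Periods of Enriques manifolds}, Pure Appl. Math. Q. \textbf{7} (2011), 1631--1656.

\bibitem[Sac24]{Sac24}
G.~Sacc\`a, \emph{Compactifying Lagrangian fibrations}, arXiv preprint, 2024.

\bibitem[Sag97]{Sag97}
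M.~Sageev, \emph{Codimension-1 subgroups and splittings of groups}, J. Algebra \textbf{189} (1997), 377--389.

\bibitem[Ver96]{Ver96}
M.~Verbitsky, \emph{Cohomology of compact hyperk\"ahler manifolds and its applications}, Geom. Funct. Anal. \textbf{6} (1996), 601--611.

\bibitem[Voi16]{Voi16}
C.~Voisin, \emph{Remarks and questions on coisotropic subvarieties and 0-cycles of hyper-K\"ahler varieties}, K3 surfaces and their moduli, Birkh\"auser, 2016, pp.~365--399.

\bibitem[Yos01]{Yos01}
K.~Yoshioka, \emph{Moduli spaces of stable sheaves on abelian surfaces}, Math. Ann. \textbf{321} (2001), 817--884.

\end{thebibliography}

\end{document}
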